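\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Tset}{\mathbb{T}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\Or}{\mathrm{O}}
\DeclareMathOperator{\Lip}{Lip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{On the length and area spectrum of analytic convex domains:\\
       a short proof by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mart\'{\i}n, Ram\'{\i}rez-Ros and Tamarit-Sariol proved that the
$(p,q)$-periodic actions of an analytic twist map are exponentially close to
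each other when $p/q$ is near the rotation number $m/n$ of an analytic
invariant curve of periodic points. We give a short proof that uses neither
averaging nor KAM theory. Two periodic orbits provide $2q$ well distributed
real zeros of a function that is holomorphic and bounded on a fixed strip.
The maximum principle makes this function exponentially small, and its size
controls the difference of the two actions.

The argument also strengthens the theorem. The exponent
$2\pi\alpha q/|np-mq|$ becomes $2\pi\alpha q$, for the same range of $\alpha$,
and the orbits need not be Birkhoff. In particular, the lengths of the
$(p,q)$-periodic billiard trajectories in an analytic strictly convex table
approach each other at an exponential rate that does not depend on $p$.
The same is true for the areas of dual billiard trajectories.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be a smooth closed plane curve with positive curvature.
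A billiard trajectory inside $\Gamma$ is $(p,q)$-periodic if it closes up
after $q$ bounces and $p$ turns. Birkhoff~\cite{Birkhoff} found at least two
of them for each reduced fraction $p/q\in(0,1)$. Denote by
$\mathcal{L}^{(p,q)}$ the diameter of the set of their lengths. By the work of
Marvizi and Melrose~\cite{MM}, $\mathcal{L}^{(p,q)}$ decays faster than any
power of $1/q$ when $p$ is fixed. Dual billiards produce circumscribed polygons
instead of inscribed ones, and Tabachnikov~\cite{Tab95} obtained the analogous
result, with $p=1$, for the diameter $\mathcal{A}^{(p,q)}$ of the set of their
areas.

For analytic $\Gamma$, Mart\'{\i}n, Ram\'{\i}rez-Ros and
Tamarit-Sariol~\cite{MRT} bounded both quantities by $K\rme^{-2\pi\alpha q/p}$.
The numerical experiments in~\cite{MRT2}, where $p=1$, indicate that
exponential decay is the true behaviour.

These bounds are special cases of a theorem on exact twist maps. Suppose that
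such a map has an analytic rotational invariant curve (RIC) made of
$(m,n)$-periodic points. Let $a_*$ be the width of the strip where the $n$-th
power of the map is analytic, in a suitable angular variable. Let
$\Delta^{(p,q)}$ be the diameter of the set of $(p,q)$-periodic actions; it
dominates Mather's $\Delta W_{p/q}$~\cite{Mather}. The main result
of~\cite{MRT}, its Theorem~4, is that for any $\alpha\in(0,a_*)$ and $L\ge1$,
\begin{equation}\label{eq:old}
\Delta^{(p,q)}\le K\exp\left(-\frac{2\pi\alpha q}{|np-mq|}\right)
\qquad\text{if $1\le|np-mq|\le L$ and $q$ is large,}
\end{equation}
where only Birkhoff (that is, well-ordered) orbits are compared.

The proof in~\cite{MRT} starts with an averaging lemma. It continues with
$\Or(q)$ further changes of variables, in the manner of
Neishtadt~\cite{Neishtadt}, that make the map integrable up to an exponentially
small error. It then traps the periodic orbits between two invariant curves
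given by Lazutkin's KAM theorem~\cite{Lazutkin}. We know of no other proof.
The same normal form method was recently adapted to the standard map by
Li~\cite{Li}. Bounds of a similar type near Diophantine curves go back to
MacKay~\cite{MacKay}.

We prove~\eqref{eq:old}, without the denominator $|np-mq|$, in the coordinates
in which the map is given. The idea is as follows. Near the RIC there is a
curve that the $nq$-th power of the map moves only vertically, by an amount
$\phi(x)$. A crude estimate shows that $\phi$ is holomorphic and bounded on any
strip $|\Im x|\le a<a_*$. If there are two orbits to compare, then $\phi$ has
$2q$ real zeros in each period, and they are almost uniformly distributed.
So we can divide $\phi$ by a trigonometric polynomial that behaves like
$\sin 2\pi qx$. The maximum principle then shows that $\phi$ is at most about
$\rme^{-2\pi aq}$ on the real line. Finally, the difference of the two actions
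is an area bounded in terms of $\phi$.

Two of these ingredients are classical and are also used in~\cite{MRT}.
The vertically displaced curve is due to Birkhoff~\cite[Ch.~VI]{Birkhoff}, and
the expression of an action difference as an area is due to MacKay, Meiss and
Percival~\cite{MMP}. Dividing out the zeros of a holomorphic function is the
standard device behind the Schwarz lemma and Jensen's formula. A related
perturbative idea, that a resonance of order $q$ is detected only by harmonics
of order at least $q$, appears in the work of Arnold~\cite{Arnold} and of Levi
and Zhou~\cite{LZ} on the width of tongues. Our contribution is to let the two
orbits themselves supply the zeros, and to replace the KAM curves by a
monotonicity argument. The normal form of~\cite[Theorem~3]{MRT} is not needed,
and we do not reprove it.

Section~\ref{sec:main} contains the definitions and the theorem.
Sections~\ref{sec:length} and~\ref{sec:area} apply it to billiards and dual
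billiards. The proof is in Section~\ref{sec:proof}; it relies only on
Section~\ref{sec:main} and on textbook analysis.

\section{Main theorem}\label{sec:main}

\subsection{Twist maps with an analytic resonant RIC}

Set $\Tset=\Rset/\Zset$ and $I=(r_-,r_+)$. On the cylinder $\Tset\times I$,
with coordinates $(s,r)$, we fix the forms $\lambda=\nu(r)\,\rmd s$ and
$\omega=-\rmd\lambda=\nu'(r)\,\rmd s\wedge\rmd r$, where $\nu$ is smooth and
$\nu'>0$.

\begin{defi}
An \emph{exact twist map} is a smooth diffeomorphism $g$ of $\Tset\times I$
that preserves each end of the cylinder, satisfies
$g^*\lambda-\lambda=\rmd h$ for some function $h:\Tset\times I\to\Rset$, and
has a lift $G(s,r)=(s_1,r_1)$ with $\partial_r s_1>0$.
\end{defi}

We fix the lift $G$ and the Lagrangian $h$. Let $C=\{r=\gamma(s)\}$ be either
an invariant analytic graph in $\Tset\times I$, or a finite boundary circle
$r=r_\pm$ to which $g$ extends continuously. In the second case we require that
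\begin{equation}\label{eq:density}
\nu'(r)=\Or(|r-r_\pm|^{-N})\quad\text{near $C$, for some $N\ge0$.}
\end{equation}
In the first case we put $N=0$.

\begin{defi}\label{def:RIC}
Let $m$ and $n\ge1$ be coprime integers, and let $F=G^n-(m,0)$, which is a
lift of $f=g^n$. The curve $C$ is an
\emph{$(a_*,b_*)$-analytic $(m,n)$-resonant RIC} if $F$ fixes all its points
and there is an analytic chart $(x,y)$, with $x\in\Tset$, on a neighbourhood of
$C$ in $\Tset\times\Rset$, such that $C=\{y=0\}$ and $(x_1,y_1)=F(x,y)$
satisfies
\begin{equation}\label{eq:form}
x_1=x+y+\Or(y^2),\qquad y_1=y+\Or(y^3),
\end{equation}
and extends holomorphically to $\{|\Im x|<a_*,\ |y|<b_*\}$.
\end{defi}

Since $(x,y)\mapsto(-x,-y)$ preserves~\eqref{eq:form}, we may assume that $x$
and $s$ increase together along $C$.

\begin{remark}\label{rem:setting}
This includes the setting of~\cite[Theorem~4]{MRT}, where the chart is likewise
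part of the hypothesis. At the resonant boundaries of~\cite[Lemma~2]{MRT} the
function $\nu$ is analytic, so~\eqref{eq:density} holds with $N=0$. The
boundaries at infinity of~\cite[Remark~2]{MRT} are included too. Replacing $r$
by $-1/r$ near that end makes the boundary finite, and the density of $\omega$
then has at worst a pole.
\end{remark}

\subsection{Difference of periodic actions}

Let $p$ and $q\ge1$ be coprime. A point $z\in\Rset\times I$ is
\emph{$(p,q)$-periodic} if $G^q(z)=z+(p,0)$. Its orbit $O\subset\Tset\times I$
has exactly $q$ points, because $q/\#O$ divides both $p$ and $q$. The
\emph{action} of $O$ is $W[O]=\sum_{z\in O}h(z)$. We define
\[
\Delta^{(p,q)}=\sup\big|W[\bar O]-W[O]\big|,
\]
where $O$ and $\bar O$ run over all the $(p,q)$-periodic orbits, Birkhoff or
not. If there are none, we set $\Delta^{(p,q)}=0$.

\begin{thm}\label{thm:main}
Let $g$ be an exact twist map with an $(a_*,b_*)$-analytic $(m,n)$-resonant
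RIC. For every $\alpha\in(0,a_*)$ and $L\ge1$ there are $K,q_*>0$ such that
\[
\Delta^{(p,q)}\le K\rme^{-2\pi\alpha q}
\]
whenever $p$ and $q$ are coprime, $1\le|np-mq|\le L$ and $q\ge q_*$.
\end{thm}

This implies~\eqref{eq:old}, and has a larger exponent as soon as
$|np-mq|\ge2$.

\section{On the length spectrum}\label{sec:length}

Let $\Gamma$ be an analytic closed curve of length one, with arc-length
parametrization $w:\Tset\to\Cset$ and curvature $\kappa(s)>0$. Let
$r\in(0,\pi)$ be the angle of incidence. The billiard map is an exact twist map
with $\nu=-\cos r$, and $-h$ is the length of the chord~\cite{TabBook}.
Thus $\Delta^{(p,q)}=\mathcal{L}^{(p,q)}$.

We recall why the boundary $r=0$ satisfies Definition~\ref{def:RIC} with
$(m,n)=(0,1)$; compare~\cite{Lazutkin,MRT}. The argument $\vartheta(s,s_1)$ of
$(w(s_1)-w(s))/(s_1-s)$ is analytic near the diagonal. We have
$r=\vartheta(s,s_1)-\vartheta(s,s)$ and
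$r_1=\vartheta(s_1,s_1)-\vartheta(s,s_1)$. With $\tau=s_1-s$, this gives
\begin{equation}\label{eq:chord}
r=\tfrac12\kappa\tau+\tfrac16\kappa'\tau^2+\Or(\tau^3),\qquad
r_1=\tfrac12\kappa\tau+\tfrac13\kappa'\tau^2+\Or(\tau^3).
\end{equation}
Solving for $\tau$, we see that the map extends analytically across $r=0$, with
$s_1=s+2r/\kappa+\Or(r^2)$ and $r_1=r+2\kappa'r^2/(3\kappa^2)+\Or(r^3)$.
It therefore has the form~\eqref{eq:form} in the coordinates
\begin{equation}\label{eq:Lazutkin}
x=\frac1\ell\int_0^s\kappa^{2/3},\qquad
y=\frac2\ell\,\kappa(s)^{-1/3}\,r,\qquad
\ell=\oint\kappa^{2/3},
\end{equation}
which are Lazutkin's to first order in $r$. By compactness, it extends
holomorphically to a domain $\{|\Im x|<a_*,\ |y|<b_*\}$.
Theorem~\ref{thm:main} now gives the following.

\begin{thm}
Let $\Gamma$ and $a_*$ be as above, $\alpha\in(0,a_*)$ and $L\ge1$. There are
$K,q_*>0$ such that $\mathcal{L}^{(p,q)}\le K\rme^{-2\pi\alpha q}$ for all
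coprime $p$ and $q$ with $1\le p\le L$ and $q\ge q_*$.
\end{thm}

\section{On the area spectrum}\label{sec:area}

Now parametrize $\Gamma$ by the direction $\theta\in\Rset/2\pi\Zset$ of its
tangent, and let $\rho(\theta)$ be the radius of curvature. Write the exterior
points as $w(\theta)+r\rme^{\rmi\theta}$, with $r>0$. The dual billiard map is
given by $w(\theta)+r\rme^{\rmi\theta}=w(\theta_1)-r_1\rme^{\rmi\theta_1}$,
where $\tau=\theta_1-\theta\in(0,\pi)$. It is an exact twist map in the angle
$s=\theta/2\pi$, with $\lambda=\frac12r^2\rmd\theta$, and $h$ is the area
between $\Gamma$ and the two tangent lines~\cite{TabBook}. Thus
$\Delta^{(p,q)}=\mathcal{A}^{(p,q)}$. Since $w'=\rho\rme^{\rmi\theta}$,
\[
r\sin\tau=\int_0^\tau\rho(\theta+u)\sin(\tau-u)\,\rmd u,\qquad
r_1\sin\tau=\int_0^\tau\rho(\theta+u)\sin u\,\rmd u .
\]
So $r$ and $r_1$ are analytic at $\tau=0$ and satisfy~\eqref{eq:chord} with
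$\rho(\theta)$ in place of $\kappa(s)$. The same replacement
in~\eqref{eq:Lazutkin} gives a chart as in Definition~\ref{def:RIC}
(compare~\cite{Tab95,MRT}), with some strip width $a_*>0$.

\begin{thm}
Let $\Gamma$ and $a_*$ be as above, $\alpha\in(0,a_*)$ and $L\ge1$. There are
$K,q_*>0$ such that $\mathcal{A}^{(p,q)}\le K\rme^{-2\pi\alpha q}$ for all
coprime $p$ and $q$ with $1\le p\le L$ and $q\ge q_*$.
\end{thm}

\begin{remark}
Two $(1,2)$-resonant RICs are also treated in~\cite[Theorems~7 and~10]{MRT}:
the diameters of a table of constant width, and the circle at infinity of a
dual billiard. In both cases Theorem~\ref{thm:main} raises the exponent from
$2\pi\alpha q/|2p-q|$ to $2\pi\alpha q$.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Put $k=np-mq$, so that $1\le|k|\le L$. Every $(p,q)$-periodic point satisfies
\[
F^q(z)=G^{nq}(z)-(mq,0)=z+(k,0).
\]
Choose $a$ and $\epsilon\in(0,1)$ with $\alpha+\epsilon<a<a_*-2\epsilon$, and
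let $\Sigma=\{x\in\Cset:|\Im x|\le a\}$. From now on $q$ is large. The meaning
of ``large'' and the constants in $\Or(\cdot)$ never depend on $p$, $q$, or the
points and orbits considered. We write $(x_j,y_j)=F^j(x,y)$.

\subsection{Birkhoff's curve in the complex strip}

\begin{lem}\label{lem:iterates}
Fix $M>0$. If $|y|\le M/q$ and $|\Im x|+q|\Im y|\le a+\epsilon$, then the
iterates $(x_j,y_j)$, $0\le j\le q$, stay in the domain of $F$ and satisfy
\[
x_j=x+jy+\Or(q^{-1}),\qquad y_j=y+\Or(q^{-2}).
\]
\end{lem}

\begin{proof}
Let $Q=\{|\Im x|\le a+2\epsilon,\ |y|\le2M/q\}$. By~\eqref{eq:form} and
Taylor's formula, there is a constant $B$ such that $|x_1-x-y|\le Bq^{-2}$ and
$|y_1-y|\le Bq^{-3}$ on $Q$. Suppose that $j\le q$ and $(x_i,y_i)\in Q$ for all
$i<j$. Adding up these inequalities, we get first $|y_i-y|\le Bq^{-2}$ for all
$i\le j$, and then $|x_j-x-jy|\le2B/q$. For large $q$ this implies
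$(x_j,y_j)\in Q$, and the lemma follows by induction.
\end{proof}

\begin{lem}\label{lem:curve}
For each $x\in\Sigma$, the equation $x_q(x,y)=x+k$ has exactly one solution
$y=\zeta(x)$ in the disc $|qy-k|\le\epsilon$. The functions $\zeta$ and
\[
\phi(x)=y_q(x,\zeta(x))-\zeta(x)
\]
are holomorphic on $\Sigma$, $1$-periodic, and real on $\Rset$. Moreover,
$\zeta=k/q+\Or(q^{-2})$ and $\phi=\Or(q^{-2})$ on $\Sigma$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:iterates} with $M=L+1$ applies on this disc, and gives
$x_q-x-k=(qy-k)+\Or(q^{-1})$. By Rouch\'e's theorem there is exactly one zero,
and it is simple and interior. It is holomorphic in $x$ by the implicit
function theorem, and it is periodic and real by uniqueness. The two estimates
come from Lemma~\ref{lem:iterates}.
\end{proof}

\subsection{Location of the periodic orbits}

\begin{lem}\label{lem:location}
Every $(p,q)$-periodic point lies in the chart, and its coordinates satisfy
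$y=\zeta(x)$ and $\phi(x)=0$.
\end{lem}

\begin{proof}
Let $\delta(z)$ be the $s$-component of $F(z)-z$, and let
$T(s)=s_1(s,\gamma(s))$ be the map induced by $G$ on $C$. It is continuous,
$T(s+1)=T(s)+1$ and $T^n(s)=s+m$, so $T$ is strictly increasing. If $z=(s,r)$
lies above $C$, then so do the points $(s_j,r_j)=G^j(z)$, and the twist
condition gives $s_{j+1}>T(s_j)$. Hence
\[
\delta(z)=s_n-s-m\ \ge\ T^{n-1}\big(s_1(s,r)\big)-s-m .
\]
Below $C$ the inequality is reversed. The right-hand side is continuous,
$1$-periodic in $s$, strictly increasing in $r$, and zero on $C$. Therefore
$\delta>0$ above $C$, $\delta<0$ below $C$, and $|\delta|$ is bounded away from
zero outside any neighbourhood of $C$. Near $C$, formula~\eqref{eq:form} gives
$\delta=\partial_xs(x,0)\,y+\Or(y^2)$, and $\partial_xs(x,0)>0$ because $C$ is
a graph. So there is $c>0$ such that any point with $|\delta|<c$ lies in the
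chart and has $|y|\le|\delta|/c$.

Now let $z$ be $(p,q)$-periodic. The $q$ numbers $\delta(F^jz)$, $0\le j<q$,
have the same sign and their sum is $k$. So one of them has modulus at most
$L/q$, and the corresponding real point $(x,y)$ has $|y|\le L/(cq)$. At this
point Lemma~\ref{lem:iterates}, with $M=L/c$, gives $k=x_q-x=qy+\Or(q^{-1})$,
and then $y_j=k/q+\Or(q^{-2})$ for $0\le j\le q$. One of these iterates is an
integer translate of $z$. Thus $z$ is in the chart, and its second coordinate
is in the disc of Lemma~\ref{lem:curve}. Since $F^q(z)=z+(k,0)$, the claim
follows.
\end{proof}

\begin{lem}\label{lem:equi}
Let $O$ be a $(p,q)$-periodic orbit. For every Lipschitz function
$u:\Tset\to\Rset$,
\[
\sum_{(x,y)\in O}u(x)=q\int_\Tset u+\Or(\Lip u).
\]
\end{lem}

\begin{proof}
Let $(x,y)\in O$. By the previous lemmas, $x_j=x+jk/q+\Or(q^{-1})$ for
$0\le j<q$. Comparing with a Riemann sum for
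$\int_0^1u(x+kt)\,\rmd t=\int_\Tset u$, we obtain
\[
\frac1q\sum_{j=0}^{q-1}u(x_j)=\int_\Tset u+\Or(q^{-1}\Lip u).
\]
Now sum over the $q$ points of $O$, and use that each $f^j$ permutes them.
\end{proof}

\subsection{Dividing out the zeros}

\begin{lem}\label{lem:small}
If there are two different $(p,q)$-periodic orbits, then
$\phi(x)=\Or(\rme^{-2\pi(a-\epsilon)q})$ for all real $x$.
\end{lem}

\begin{proof}
The two orbits have $2q$ points in total. By Lemma~\ref{lem:location} these
points lie on a graph, so their $x$-coordinates form a set $Z\subset[0,1)$ of
$2q$ distinct zeros of $\phi$. Let
\[
P(x)=\prod_{t\in Z}2\sin\pi(x-t).
\]
This function is $1$-periodic, since the number of factors is even. Its zeros
are the points of $Z+\Zset$, and they are simple. Hence $\phi/P$ is holomorphic
on the compact annulus $\Sigma/\Zset$.

Let $|\Im x|=b$, where $b=a$ or $b=\epsilon$, and put
$u(t)=\log|2\sin\pi(x-t)|$. Then $|u'|\le\pi\coth\pi b$. Also
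$u(t)=\pi b+\log|1-\rme^{\pm2\pi\rmi(x-t)}|$, where the sign is chosen so that
the exponential has modulus $\rme^{-2\pi b}<1$. The mean value property gives
$\int_\Tset u=\pi b$. Applying Lemma~\ref{lem:equi} to both orbits, we get
\begin{equation}\label{eq:P}
\log|P(x)|=2\pi bq+\Or(1)\qquad\text{on the lines $|\Im x|=b$.}
\end{equation}

As $\phi$ is bounded, \eqref{eq:P} with $b=a$ and the maximum principle show
that $\phi/P=\Or(\rme^{-2\pi aq})$ on $\Sigma$. For real $x$, the identity
$|\sin(\xi+\rmi\eta)|^2=\sin^2\xi+\sinh^2\eta$ and~\eqref{eq:P} with
$b=\epsilon$ show that
$|P(x)|\le|P(x+\rmi\epsilon)|=\Or(\rme^{2\pi\epsilon q})$.
It remains to multiply these two bounds.
\end{proof}

\subsection{End of the proof}

Let $O\ne\bar O$ be $(p,q)$-periodic orbits; if there is no such pair, then
$\Delta^{(p,q)}=0$. The function $H=\sum_{j=0}^{nq-1}h\circ g^j$ equals $nW[O]$
on $O$ and $nW[\bar O]$ on $\bar O$, and $\rmd H=(f^q)^*\lambda-\lambda$.

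Let $R$ be an arc of the graph of $\zeta$, over an interval $J$ of length less
than one, that goes from a point of $O$ to a point of $\bar O$. Then $f^q(R)$
is the graph of $\zeta+\phi$ over $J$, and it has the same endpoints as $R$.
On these two arcs and between them we have $y=k/q+\Or(q^{-2})$. So this region
lies on the same side of $C$ as $O$, hence inside the open cylinder, and
$|y|\ge1/(2q)$ on it. If we write $\omega=\mu(x,y)\,\rmd x\wedge\rmd y$, then
$\mu=\Or(q^N)$ there, by~\eqref{eq:density}. Stokes' theorem gives
\[
n\big(W[\bar O]-W[O]\big)=\int_R\rmd H
=\int_{f^q(R)}\lambda-\int_R\lambda
=\int_J\int_{\zeta(x)}^{\zeta(x)+\phi(x)}\mu(x,y)\,\rmd y\,\rmd x .
\]
By Lemma~\ref{lem:small}, the last integral is
$\Or(q^N\rme^{-2\pi(a-\epsilon)q})$. Since $a-\epsilon>\alpha$, it is
$\Or(\rme^{-2\pi\alpha q})$, uniformly in $O$ and $\bar O$.
Theorem~\ref{thm:main} is proved. \qed

\end{document}
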